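\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\cosg}{cosg}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
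\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}

\begin{document}

\title[Quotient singularities via two truncations]
{Singularity categories of quotient singularities\\ via two truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu showed that the singularity category of a Gorenstein quotient singularity of any
dimension is, up to direct summands, the small cluster category of a higher McKay quiver
with potential. He also identified the Cohen--Macaulay modules with a Higgs category in
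the isolated case, and treated non-Gorenstein quotients. We give a short direct proof of
these theorems. The two categories to be compared embed into one Verdier quotient, the
first by brutal and the second by canonical truncation, and a single triangle matches
their images. The potential is read off from a trace form, and the Higgs category from
its definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a finite group $G$ act linearly on $R=k[x_1,\ldots,x_n]$. The singularity category
$\sg R^G$, in the sense of Buchweitz \cite{Buc} and Orlov \cite{Orl}, can be described in
terms of the representations of $G$. For $G\subset\SL_2$ this is one form of the McKay
correspondence. For $G\subset\SL_3$, Ginzburg \cite{Gin} presented the skew group algebra
by a potential on the McKay quiver. De Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}
showed that deleting the trivial vertex then yields a cluster category, in the sense of
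Amiot \cite{Ami}, which describes the singularity when it is isolated. Kalck and Yang
\cite{KY} removed that hypothesis, and Amiot, Iyama and Reiten \cite{AIR} treated isolated
cyclic quotients in higher dimensions. The general results, Theorems~\ref{thm:A}
and~\ref{thm:B} below, are due to Liu \cite{Liu}.

Liu constructs a dg model of the skew group algebra and then applies several general
theories. The comparison with the singularity category is taken from
\cite[Theorems~6.6 and~7.1]{KY}, which rest on relative singularity categories,
recollements and Neeman's localization theorem; see also Booth \cite{Boo}. The isolated
case uses \cite{KMV} and the $K$-theoretic work of Pavic and Shinder \cite{PS}. The
statement on Higgs categories uses Wu's structure theory \cite{Wu25} and a Morita theorem
for Frobenius categories \cite{KIWY}.

We keep the dg model and use none of these results. Let $B$ be the basic version of the
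skew group algebra, and consider
\[
\cd^-(\md B)/\cd^b(\md B).
\]
Since $B$ has finite global dimension, the denominator consists both of the perfect
complexes and of the complexes with bounded cohomology. By the first description and
brutal truncation, the singularity category embeds in this quotient. By the second
description and canonical truncation, so does the small cluster category. The triangle
obtained by deleting the trivial vertex shows that the two embeddings agree up to a shift.
Such quotients, and the use of brutal truncation in them, are known from Tate--Vogel
cohomology; see Zhou--Zimmermann \cite{ZZ} and Chen--Wang \cite{CW}. We have not seen them
used for this comparison.

Section~\ref{s:prelim} contains the definitions and the classical theorems that we quote.
In Sections~\ref{ss:polynomial} and~\ref{ss:functor} we recall, with proofs, the dg model
$A$ of Ginzburg and Liu. Let $A'$ be its quotient by the trivial vertex and $L$ the sum of
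the irreducible representations of $G$. The argument just described, followed by
completion in the isolated case, gives the first theorem.

\begin{thmx}[Theorem~\ref{thm:GL}]\label{thm:A}
Let $k$ be algebraically closed and $G\subset\GL_n$ finite of order invertible in $k$.
There is a triangle equivalence up to direct summands $\sg R^G\to\cosg^s A'$ taking
$(L\ten R)^G$ to $A'$. If $R^G$ has isolated singularities, then this functor and the
completion functor $\sg R^G\to\sg\wh R^G$ are equivalences.
\end{thmx}

For $G\subset\SL_n$, we show in Section~\ref{ss:SL} that $A$ is the Ginzburg dg algebra of
a higher McKay quiver with potential $(Q,W)$. This needs only the graded symmetry of a
trace. The definition of $(Q,W)$ in \cite{Liu} has to be adjusted slightly in order to
cover all groups and characteristics; see Remark~\ref{rk:compare} and Example~\ref{ex:Q8}.
Let $(Q',W')$ be obtained by deleting the trivial vertex.

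\begin{thmx}[Theorem~\ref{thm:SL}]\label{thm:B}
Suppose moreover that $G\subset\SL_n$. There is a triangle equivalence up to direct
summands $\sg R^G\to\cc^s_{\Pi_n(Q',W')}$. If $R^G$ has isolated singularities, then
$\CM R^G$ is equivalent to the Higgs category $\ch_{\Pi_n(Q,W),e_0}$, and $\sg R^G$ is
equivalent to $\cc_{\Pi_n(Q',W')}$. In this case $\sg R^G$ is $(n-1)$-Calabi--Yau, and
$(L\ten R)^G$ is $(n-1)$-cluster-tilting if $n\geq2$.
\end{thmx}

The Higgs category is identified by multiplying by the idempotent $e_0$. This functor is
used for the same purpose by Wu \cite{Wu23} and, in the graded setting, by Fan and Wu
\cite{FW}. Our argument for cluster tilting is that of Iyama \cite{Iya}, and the splitting
of idempotents follows Chen \cite{Che}. We include these short arguments in full.

\section{Notation}

Throughout, $k$ is an algebraically closed field, $V$ is a vector space of dimension
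$n\geq1$, and $G\subset\GL(V)$ is a finite group whose order is invertible in $k$. In
particular, taking invariants is exact. Let $(L_i)_{i\in I}$ be the irreducible
representations of $G$, with $L_0=k$. We put
\[
R=\Sym V^*,\qquad S=R^G,\qquad L=\bigoplus_{i\in I}L_i,\qquad M=(L\ten R)^G .
\]
The ring $S$ is a finitely generated $k$-algebra and $R$ is finite over it. We write
$\m\subset S$ for the ideal of the origin, and $\wh R$ and $\wh S=\wh R^G$ for the
$\m$-adic completions.

Modules are right modules, and $\md$ denotes finitely generated modules. Differentials
have degree $1$ and $\Sigma$ is the shift. We write $\tau_{\geq r}$ for canonical and
$\sigma_{\geq r}$ for brutal truncation. Paths compose like maps, so the paths in $Ae_i$
are those starting at $i$.

\section{Preliminaries}\label{s:prelim}

\subsection{Quivers with potential}\label{ss:QP}

We follow \cite{Gin,VdB}. Let $\wt Q$ be a finite graded quiver with arrows in degrees
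$[2-n,0]$. Suppose it has an involution $a\mapsto a^*$ which reverses arrows and satisfies
$|a|+|a^*|=2-n$. As in \cite{VdB}, we allow $a^*=a$ if $a$ is a loop of odd degree. Let
$Q$ be a subquiver with the same vertices which contains, from each orbit, one arrow of
degree at least $\frac{2-n}{2}$. For $a\in Q_1$, put $\eps_a=1$ and
$\eps_{a^*}=-(-1)^{|a||a^*|}$.

Let $W$ be a linear combination of cycles in $\wt Q$ of length at least $3$ and degree
$3-n$, taken up to the signed rotations $uv\mapsto(-1)^{|u||v|}vu$. The map $\sym$ sends a
cycle of length $l$ to the sum of its $l$ signed rotations, and the cyclic derivatives are
defined by
\[
\sym(W)=\sum_{a\in\wt Q_1}a\,\partial_aW .
\]
Add to $\wt Q$ a loop $t_i$ of degree $1-n$ at each vertex $i$, and define a derivation of
the path algebra by
\begin{equation}\label{eq:ginzburg}
dt_i=\sum_{a\in\wt Q_1}\eps_a\,e_i\,aa^*e_i,\qquad
da^*=(-1)^{|a|}\eps_a\,\partial_aW\quad(a\in\wt Q_1).
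\end{equation}
We call $W$ a \emph{potential} if $d^2=0$; this is the master equation $\{W,W\}=0$. The
resulting dg algebra is the \emph{Ginzburg dg algebra} $\Pi_n(Q,W)$. If the involution has
no fixed arrow, these are the formulas of \cite[Section~3.1]{Liu}.

\subsection{Singularity categories and cluster categories}

For a commutative noetherian ring $T$, put $\sg T=\cd^b(\md T)/\per T$. We write $\CM T$
for the category of maximal Cohen--Macaulay modules. The ring has \emph{isolated
singularities} if $T_\p$ is regular for every non-maximal prime $\p$.

For a dg algebra $A$ with $H^0(A)$ right noetherian, $\cd_{fd}(A)$ and $\cd_{fg}(A)$
consist of the dg modules whose total cohomology is finite-dimensional, respectively
finitely generated over $H^0(A)$. If $\cd_{fg}(A)\subset\per A$, the \emph{small
cosingularity category} is $\cosg^sA=\per A/\cd_{fg}(A)$.

Let $\Pi$ be an $n$-dimensional Ginzburg dg algebra and $e$ a sum of vertex idempotents.
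Let $\cd_{fd,e}(\Pi)$ consist of the $X\in\cd_{fd}(\Pi)$ with $Xe$ acyclic. The
\emph{cluster category} $\cc_\Pi$ \cite{Ami,Guo}, the \emph{small cluster category}
$\cc^s_\Pi$ \cite{KY} and the \emph{relative cluster category} $\cc_{\Pi,e}$
\cite{Wu23,KW} are the idempotent completions of
\[
\per\Pi/\cd_{fd}(\Pi),\qquad\per\Pi/\cd_{fg}(\Pi),\qquad\per\Pi/\cd_{fd,e}(\Pi).
\]
The \emph{Higgs category} $\ch_{\Pi,e}\subset\cc_{\Pi,e}$ consists of the $X$ such that
\[
\Hom(e\Pi,\Sigma^iX)=0=\Hom(X,\Sigma^ie\Pi)\quad\text{for all }i>0
\]
and $\Hom(\Pi,\Sigma^iX)$ is finite-dimensional for $1\leq i\leq n-2$. Its conflations are
the triangles with all three terms in $\ch_{\Pi,e}$.

A triangle functor is an \emph{equivalence up to direct summands} if it is fully faithful
and every object of the target is a summand of an object in the image. An object $X$ is
\emph{$(n-1)$-cluster-tilting} if $\add X$ is functorially finite and equals both the left
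and the right orthogonal of $X$ with respect to $\Ext^1,\ldots,\Ext^{n-2}$.

Besides textbook material, we quote the following three results.

\begin{lemma}[Verdier; {\cite[Proposition~10.2.6]{KS}}]\label{lem:verdier}
Let $\ct$ and $\cn$ be strictly full triangulated subcategories of a triangulated category
$\cd$. Suppose that every morphism from $\cn$ to $\ct$ factors through $\ct\cap\cn$, or
that every morphism from $\ct$ to $\cn$ does. Then $\ct/(\ct\cap\cn)\to\cd/\cn$ is fully
faithful.
\end{lemma}

\begin{lemma}[{\cite[Exemple~2.3]{KV}, \cite[Corollary~3.9]{Bel}}]\label{lem:KV}
Let $T$ be noetherian. Every object of $\sg T$ is isomorphic to a shift of a module. For
$N,N'\in\md T$ we have $N\cong\Sigma\Omega N$ in $\sg T$ and
\[
\Hom_{\sg T}(N,N')=\varinjlim_i\ \ul{\Hom}_T(\Omega^iN,\Omega^iN'),
\]
where $\Omega$ is the syzygy functor and $\ul{\Hom}$ denotes morphisms modulo those
factoring through projectives.
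\end{lemma}

\begin{theorem}\label{thm:classical}
Suppose that $G\subset\SL(V)$.
\begin{itemize}
\item[a)] The ring $S$ is Gorenstein \textup{(Watanabe \cite{Wat})}. Hence $\sg S$ is the
stable category of $\CM S$ \textup{(Buchweitz \cite{Buc})}.
\item[b)] The canonical map from the skew group algebra $G\#R$ to $\End_S(R)$ is bijective
\textup{(Auslander; \cite[Theorem~5.15]{LW})}.
\item[c)] If $S$ has isolated singularities, then $\sg\wh S$ is $(n-1)$-Calabi--Yau
\textup{(Auslander \cite{Aus}; \cite[Chapter~3]{Yos})}.
\end{itemize}
\end{theorem}

Part b) holds for groups without pseudo-reflections, and a pseudo-reflection of order
invertible in $k$ has determinant different from $1$. Part c) holds for every complete
local Gorenstein isolated singularity of dimension $n$ over $k$. It applies to $\wh S$
because $S$ is excellent.

\section{The structure theorems}

\subsection{A resolution of the polynomial algebra}\label{ss:polynomial}

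Put $U=\bigoplus_{p=1}^n\bigwedge^pV$. Let $C=U^*$, with $C_p=(\bigwedge^pV)^*$ placed in
degree $1-p$. For $c\in C$, define $\Delta c=\sum c'\ten c''\in C\ten C$ by
\[
c(u\wedge v)=\sum c'(v)\,c''(u)\qquad(u,v\in U).
\]
Let $\wt R$ be the tensor algebra on $C$, with differential
$dc=\sum(-1)^{|c'|}c'\ten c''$. We have $d^2=0$ because the wedge product is associative.
Since $dC_2$ is spanned by commutators, the identity of $C_1=V^*$ extends to a
$G$-equivariant morphism of dg algebras $\pi\colon\wt R\to R$. The next lemma is the usual
Koszul duality between symmetric and exterior algebras; compare \cite[Section~6.2]{TV}.

\begin{lemma}\label{lem:koszul}
The morphism $\pi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Give $C_p$ weight $p$ and argue by induction on the weight $w$, the case $w=0$ being
clear. For $w>0$, the map $\pi$ factors as
\[
\wt R_w=\bigoplus_{p\geq1}C_p\ten\wt R_{w-p}\xrightarrow{\ 1\ten\pi\ }
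\bigoplus_{p\geq1}C_p\ten R_{w-p}\longrightarrow R_w ,
\]
where the middle term carries the Koszul differential, up to sign. The first map is a
quasi-isomorphism by induction, as one sees by filtering by $p$. The second is one because
the Koszul complex is exact in positive weights.
\end{proof}

\subsection{Passing to the McKay quiver}\label{ss:functor}

As in \cite[Section~4.4]{Gin} and \cite[Section~4.2]{Liu}, we use the exact functor
\[
F(X)=(\End_k(L)\ten X)^G
\]
on representations of $G$. By Schur's lemma, $K=F(k)$ is the product of the $ke_i$, where
$e_i$ is the projection onto $L_i$. Composition in $\End_k(L)$ gives a bijection
\begin{equation}\label{eq:monoidal}
F(X)\ten_KF(Y)\iso F(X\ten Y).
\end{equation}
Indeed, for any representations $X'$ and $Y'$, the contraction
\[
\bigoplus_{i\in I}(X'\ten L_i^*)^G\ten(L_i\ten Y')^G\longrightarrow(X'\ten Y')^G
\]
is bijective: we may assume that $X'$ is irreducible, and then this is Schur's lemma. Now
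take $X'=L\ten X$ and $Y'=L^*\ten Y$.

We put
\[
A=F(\wt R),\qquad B=F(R),\qquad e=e_0,\qquad A'=A/AeA .
\]
By \eqref{eq:monoidal}, $A$ is the tensor algebra of $F(C)$ over $K$. Thus it is the dg
path algebra of a finite quiver with vertex set $I$ and arrows in non-positive degrees,
and $A'$ is obtained by deleting the vertex $0$. These are the dg algebras $A$ and $A'$ of
\cite[Section~4.3]{Liu}, with an explicit choice of signs. By Lemma~\ref{lem:koszul}, the
morphism $A\to B$ is a quasi-isomorphism, and we use it to identify $\cd(A)$ with
$\cd(B)$. Directly from the definitions, $eBe=S$ and $Be=M$.

The algebra $B$ is finite over $S$, hence noetherian. It is the endomorphism algebra of
the projective generator $L\ten R$ of the category of $G$-equivariant $R$-modules. So
$\Hom_G(L,-)$ is an equivalence from that category to the category of $B$-modules. By
averaging, an equivariant module is projective if and only if it is projective over $R$.
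In particular, $B$ has finite global dimension.

\subsection{The structure theorem for subgroups of $\GL_n$}\label{ss:GL}

\begin{theorem}\label{thm:GL}\mbox{}
\begin{itemize}
\item[a)] We have $\cd_{fg}(A')\subset\per A'$, and there is a triangle equivalence up to
direct summands
\[
\Theta\colon\sg S\longrightarrow\cosg^sA'
\]
taking $M$ to $A'$.
\item[b)] If $S$ has isolated singularities, then $\Theta$ and the completion functor
$\sg S\to\sg\wh S$ are equivalences, and the three categories are idempotent complete.
\end{itemize}
\end{theorem}

Let $\cd^-\subset\cd(B)$ consist of the complexes whose cohomology modules are finitely
generated and vanish in high degrees. Put $\cd^b=\cd^b(\md B)=\per B$. The functor
$X\mapsto Xe$ has the left adjoint
\[
j=-\lten_SeB\colon\cd(S)\longrightarrow\cd(B),
\]
which is fully faithful because $(jY)e=Y$. It takes $\cd^b(\md S)$ into $\cd^-$ and
$\per S$ into $\cd^b$.

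\begin{lemma}\label{lem:triangle}
For $X\in\cd(A)$ there is a natural triangle
\begin{equation}\label{eq:triangle}
j(Xe)\longrightarrow X\longrightarrow X\lten_AA'\longrightarrow\Sigma j(Xe).
\end{equation}
Restriction identifies $\cd(A')$ with a full subcategory of $\cd(A)$, and we have
\[
\cd_{fg}(A')=\cd(A')\cap\cd^b\ \subset\ \per A'\ \subset\ \cd^- .
\]
\end{lemma}

\begin{proof}
Cut each path through $0$ at its last visit to $0$. This shows that $Ae$ is a free graded
$eAe$-module on the paths which start at $0$ and never return, and that multiplication
$Ae\ten_{eAe}eA\to AeA$ is bijective. As $A$ lies in non-positive degrees, filtering this
basis by degree shows that $Ae$ is a semi-free dg $eAe$-module. We may take $X$ semi-free
over $A$. Then $Xe$ is semi-free over $eAe$, and we have an exact sequence
\[
0\longrightarrow Xe\ten_{eAe}eA\longrightarrow X\longrightarrow X\ten_AA'\longrightarrow0 .
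\]
Its first term computes the left adjoint of $X\mapsto Xe$ at $Xe$, so it is $j(Xe)$. This
gives \eqref{eq:triangle}.

If $Y\in\cd(A')$, then $Ye=0$, so the unit $Y\to Y\lten_AA'$ is invertible by
\eqref{eq:triangle}. Hence so is the counit at $Y$, and restriction is fully faithful.
Since $H^0(A')=B/BeB$, we have $\cd_{fg}(A')=\cd(A')\cap\cd^b$. An object $Y$ of this
category is perfect over $A$, so $Y\cong Y\lten_AA'$ is perfect over $A'$. Finally,
\eqref{eq:triangle} for $X=A$ shows that $A'\in\cd^-$.
\end{proof}

\begin{proposition}\label{prop:embeddings}
The functor $j$ and restriction induce fully faithful functors
\[
\sg S\xrightarrow{\ \Phi\ }\cd^-/\cd^b\xleftarrow{\ \Psi\ }\cosg^sA' .
\]
\end{proposition}

\begin{proof}
We apply each half of Lemma~\ref{lem:verdier} once, with $\cn=\cd^b$.

Let $Y\in\cd^b(\md S)$, and let $P$ be a right bounded resolution of $Y$ by finitely
generated projectives. Any $X\in\cd^b$ is isomorphic to a bounded complex of projectives.
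So a morphism $X\to jY=P\ten_SeB$ is given by a chain map, and it factors through the
subcomplex $j(\sigma_{\geq r}P)$ for $r\ll0$. This subcomplex lies in $j(\per S)$. Applied
to the identity of $jY$, this also shows that $jY\in\cd^b$ only if $Y$ is perfect. Hence
$\Phi$ is fully faithful.

Let $Y\in\per A'$. Any $X\in\cd^b$ has bounded cohomology, so a morphism $Y\to X$ factors
through $\tau_{\geq r}Y$ for $r\ll0$. This truncation lies in $\cd(A')\cap\cd^b$, which is
$\cd_{fg}(A')=\per A'\cap\cd^b$ by Lemma~\ref{lem:triangle}. Hence $\Psi$ is fully
faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
a) For $X\in\cd^b=\per A$, the middle term of \eqref{eq:triangle} vanishes in
$\cd^-/\cd^b$. So $\Psi(X\lten_AA')\cong\Sigma\Phi(Xe)$. Every $Y\in\cd^b(\md S)$ is of
the form $Xe$, with $X=\tau_{\geq r}jY$ and $r\ll0$. Hence $\Sigma\Phi$ takes values in
the essential image of $\Psi$. By Proposition~\ref{prop:embeddings},
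$\Theta=\Psi^{-1}\Sigma\Phi$ is a fully faithful triangle functor, and
\begin{equation}\label{eq:theta}
\Theta(Xe)\cong X\lten_AA'\qquad\text{naturally in }X\in\per A .
\end{equation}
In particular $\Theta(M)\cong A'$. As $A'$ generates $\cosg^sA'$ as a thick subcategory,
a) follows.

b) The singular locus of $S$ is finite and stable under the scaling action of $k^\times$,
so it is contained in $\{\m\}$. We show that completion is an equivalence and that
$\sg\wh S$ is idempotent complete. Then $\sg S$ is idempotent complete, so $\Theta$ is an
equivalence by a).

\emph{Completion is fully faithful.} By Lemma~\ref{lem:KV}, any two objects of $\sg S$ are
modules $N$ and $N'$ up to a common shift. For $i\geq n$, the module $\Omega^iN$ is free
at every prime other than $\m$. So $\ul{\Hom}_S(\Omega^iN,\Omega^iN')$ has finite length
and is supported at $\m$. It is therefore unchanged by the flat base change $S\to\wh S$.
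Now pass to the limit in Lemma~\ref{lem:KV}.

\emph{Completion is essentially surjective.} Let $N\in\md\wh S$. The minimal free
resolution of $N\ten_{\wh S}\wh R$ over the regular local ring $\wh R$ is finite. By
Maschke's theorem it can be chosen equivariantly, with terms $X\ten\wh R$ for
finite-dimensional representations $X$. Taking invariants gives a finite resolution of $N$
by completions of $S$-modules $(X\ten R)^G$. The essential image of a fully faithful
triangle functor is closed under cones, so it contains $N$.

\emph{Idempotents split in $\sg\wh S$.} We argue as in \cite[Corollary~2.4]{Che}. By
Lemma~\ref{lem:KV}, an idempotent of a module $N$ in $\sg\wh S$ comes from an idempotent
of $\ul{\End}(\Omega^iN)$ for some $i$. This lifts to an idempotent of $\End(\Omega^iN)$,
because that algebra is finite over the complete local ring $\wh S$. The lift splits in
$\md\wh S$.
\end{proof}

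\subsection{The structure theorem for subgroups of $\SL_n$}\label{ss:SL}

We first write out the differential of $A$. Consider the graded algebra
$E=F(\bigwedge V)=K\oplus F(U)$. For $f\in e_iF(C_p)e_l$ and $x\in e_lE^pe_i$, composing
and evaluating $C_p$ on $\bigwedge^pV$ gives a $G$-endomorphism of $L_i$, that is, a
scalar $\langle f,x\rangle$. This pairing is perfect. Indeed, its multiple by $\dim L_i$
is the restriction to invariants of the trace pairing, which is perfect and invariant.

Choose bases of the spaces $e_lE^pe_i$ for $p\geq1$, and let $(x_a)$ be their union. Take
the elements $a$ of the dual basis of $F(C)$ as the arrows of $A$. Thus $|a|=1-p$ if
$x_a\in E^p$, and $\langle c,x\rangle$ is the coefficient of $x_c$ in $x$. Then
\begin{equation}\label{eq:d}
dc=\sum_{a,b}(-1)^{|a|}\langle c,x_bx_a\rangle\,ab .
\end{equation}
To see this, use \eqref{eq:monoidal} to write $F(\Delta)(c)=\sum\mu_{ab}\,ab$. Multiply on
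the right by $x_b\ten x_a\in F(U\ten U)$, and evaluate the inner pair of factors and then
the outer pair. The right hand side gives $\mu_{ab}$. The left hand side gives
$\langle c,x_bx_a\rangle$ by the definition of $\Delta$.

From now on, suppose that $G\subset\SL(V)$, and fix a generator $\omega$ of
$\bigwedge^nV$. Define a linear form on $\End_k(L)\ten\bigwedge V$ by
\[
\lambda(f\ten u)=\tr(f)\cdot(\text{coefficient of $\omega$ in }u).
\]
The bilinear form $\lambda(xy)$ is non-degenerate and $G$-invariant. So it restricts to
perfect pairings between $e_lE^pe_i$ and $e_iE^{n-p}e_l$. It is graded symmetric:
\begin{equation}\label{eq:symmetry}
\lambda(xy)=(-1)^{pq}\lambda(yx)\qquad(x\in E^p,\ y\in E^q).
\end{equation}
Taking $p=0$, we see that $\lambda(e_i\omega)=\dim L_i$ is non-zero in $k$. As the basis
of $E^n$ we take the elements $x_{t_i}=e_i\omega/\dim L_i$. The next lemma is needed only
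in small characteristics.

\begin{lemma}\label{lem:char}
If $k$ has characteristic $r\in\{2,3\}$ and $x\in E^p$ with $rp=n$, then $\lambda(x^r)=0$.
\end{lemma}

\begin{proof}
Write $x=\sum_Jf_J\ten v_J$, where the $v_J$ form a monomial basis of $\bigwedge^pV$. Then
$\lambda(x^r)\,\omega$ is the sum of the terms
$\tr(f_{J_1}\cdots f_{J_r})\,v_{J_1}\wedge\cdots\wedge v_{J_r}$ over the ordered
partitions of $\{1,\ldots,n\}$ into $r$ sets of size $p$. The cyclic group of order $r$
permutes these partitions freely. It preserves the terms, since $(-1)^{p^2(r-1)}=1$
in~$k$.
\end{proof}

\begin{lemma}\label{lem:basis}
The bases of the spaces $e_lE^pe_i$, $0<p<n$, can be chosen so that the corresponding
arrows form a quiver $\wt Q\supset Q$ as in Section~\ref{ss:QP} with
\begin{equation}\label{eq:basis}
(-1)^{|a|}\lambda(x_bx_a)=\eps_a\,\delta_{b,a^*}\qquad(a,b\in\wt Q_1).
\end{equation}
\end{lemma}

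\begin{proof}
For $x\in E^p$ and $y\in E^{n-p}$, put $\beta(x,y)=(-1)^{p-1}\lambda(yx)$. By
\eqref{eq:symmetry},
\[
\beta(y,x)=-(-1)^{(p-1)(n-p-1)}\beta(x,y),
\]
which is the relation between $\eps_{a^*}$ and $\eps_a$. Suppose that $\beta$ pairs two
different summands $e_lE^pe_i$ and $e_iE^{n-p}e_l$, where $p\leq n-p$. Then we take any
basis of the first as elements $x_a$ with $a\in Q_1$, and the dual basis of the second as
the $x_{a^*}$.

There remains the non-degenerate form $\beta$ on each $e_iE^{n/2}e_i$. It is alternating
if $k$ has characteristic $2$, by Lemma~\ref{lem:char}, and also if the characteristic is
not $2$ and $n/2$ is odd. In these cases we take a symplectic basis. Otherwise $\beta$ is
symmetric and the characteristic is not $2$. Then the space is an orthogonal sum of
hyperbolic planes and at most one line. The line is spanned by a vector $x_a$ with
$\beta(x_a,x_a)=1$, and we put $a^*=a$. This loop has odd degree $1-n/2$.
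\end{proof}

\begin{definition}\label{def:mckay}
Choose any bases satisfying \eqref{eq:basis}, and put
\[
w_{abc}=(-1)^{|b|}\lambda(x_cx_bx_a)\qquad(a,b,c\in\wt Q_1).
\]
Let $W$ be the sum of the terms $w_{abc}\,abc$, one for each rotation class of cycles of
length $3$, where the coefficient of a cube $aaa$ is divided by $3$. In characteristic $3$
we have $w_{aaa}=0$ by Lemma~\ref{lem:char}, and cubes are omitted. We call $(Q,W)$ a
\emph{higher McKay quiver with potential} of $G$. Deleting the vertex $0$, together with
the arrows and cycles that meet it, gives $(Q',W')$.
\end{definition}

Proposition~\ref{prop:ginzburg} shows that $W$ is a well-defined potential, and that its
Ginzburg dg algebra does not depend on the choices.

\begin{theorem}\label{thm:SL}
Let $G\subset\SL(V)$, and put $\Pi=\Pi_n(Q,W)$ and $\Pi'=\Pi_n(Q',W')$.
\begin{itemize}
\item[a)] There is a triangle equivalence up to direct summands $\sg S\to\cc^s_{\Pi'}$
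taking $M$ to $\Pi'$.
\item[b)] If $S$ has isolated singularities, then there is an equivalence of exact
categories
\[
\CM S\iso\ch_{\Pi,e}
\]
taking $M$ to $\Pi$. It induces a triangle equivalence $\sg S\iso\cc_{\Pi'}$, and these
categories are $(n-1)$-Calabi--Yau. If $n\geq2$, then $M$ is $(n-1)$-cluster-tilting both
in $\CM S$ and in $\sg S$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rk:compare}
Definition~\ref{def:mckay} is the construction of \cite[Section~4.4]{Liu}, with the signs
made explicit and with three adjustments. First, an endomorphism of $L_i$ is measured by
its trace rather than by the scalar by which it acts. This is what makes
\eqref{eq:symmetry} hold when the $L_i$ have different dimensions. Second, cubes carry the
factor $1/3$. Third, loops with $a^*=a$ are allowed, whereas in \cite{Liu} the arrows of
$Q$ are a basis of a Lagrangian subbimodule. The proof of Lemma~\ref{lem:basis} avoids
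such loops whenever a Lagrangian exists, in particular whenever $4\nmid n$. They cannot be
avoided in general.
\end{remark}

\begin{example}\label{ex:Q8}
Let $G$ be the quaternion group of order $8$, let $H$ be its irreducible representation of
dimension $2$, and put $V=H\oplus H$. Then $G\subset\SL_4$ acts freely on
$V\setminus\{0\}$, so the singularity is isolated. The space of invariants in
$\bigwedge^2V=(\bigwedge^2H)^{\oplus2}\oplus(H\ten H)$ has dimension $3$. Hence $\wt Q$
has three loops of degree $-1$ at each of the four vertices with $\dim L_i=1$. The
involution must fix one of the three.
\end{example}

\begin{proposition}\label{prop:ginzburg}
We have $A=\Pi_n(Q,W)$ and $A'=\Pi_n(Q',W')$.
\end{proposition}

\begin{proof}
For $x\in e_iE^ne_i$ we have $\langle t_i,x\rangle=\lambda(x)$. So \eqref{eq:d} and
\eqref{eq:basis} give the formula for $dt_i$ in \eqref{eq:ginzburg}. For $a\in\wt Q_1$,
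equation \eqref{eq:basis} says that $\langle a^*,x\rangle=(-1)^{|a|}\eps_a\lambda(xx_a)$.
So \eqref{eq:d} gives
\[
da^*=(-1)^{|a|}\eps_a\sum_{b,c}w_{abc}\,bc .
\]
The coefficient $w_{abc}$ vanishes unless $abc$ is a cycle of degree $3-n$. By
\eqref{eq:symmetry},
\[
w_{bca}=(-1)^{|c|+(|a|+1)(|b|+|c|)}\lambda(x_cx_bx_a)=(-1)^{|a|(|b|+|c|)}w_{abc}.
\]
Thus $\sum_{a,b,c}w_{abc}\,abc$ is invariant under signed rotation. It follows that $W$
does not depend on the representatives of the rotation classes, and that this sum is
$\sym(W)$. Hence $\partial_aW=\sum_{b,c}w_{abc}\,bc$, and the differential of $A$ is
\eqref{eq:ginzburg}. In particular, \eqref{eq:ginzburg} squares to zero. Deleting the
vertex $0$ from these formulas gives the statement for $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
a) Combine Theorem~\ref{thm:GL}~a) with Proposition~\ref{prop:ginzburg}.

b) The $S$-modules $M$ and $B$ are summands of finite sums of copies of $R$, so they are
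Cohen--Macaulay. Theorem~\ref{thm:classical}~b) says that taking invariants is fully
faithful on finitely generated projective equivariant $R$-modules. Hence $B=\End_S(M)$,
and $e$ is the projection onto the summand $S$ of $M$. Cohen--Macaulay modules are free at
the primes other than $\m$. Therefore
\[
B/BeB=\ul{\End}_S(M)\qquad\text{and}\qquad\Ext^i_S(M,X)\quad(i>0,\ X\in\md S)
\]
are finite-dimensional. In particular, $\cd_{fg}(\Pi')=\cd_{fd}(\Pi')$, and
$\cd_{fd,e}(\Pi)$ consists of all $X\in\cd^b$ with $Xe$ acyclic. By
Theorem~\ref{thm:GL}~b), $\Theta$ is an equivalence $\sg S\to\cc_{\Pi'}$, and
$\sg S\simeq\sg\wh S$. These categories are $(n-1)$-Calabi--Yau by
Theorem~\ref{thm:classical}~c).

\emph{The relative cluster category.} The functor $X\mapsto Xe$ induces an equivalence
\[
\cd^b/\cd_{fd,e}(\Pi)\iso\cd^b(\md S).
\]
This is a case of \cite[Theorem~3.2]{Miy}, and here is a direct proof. For
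$Y\in\cd^b(\md S)$, the cohomology of $jY$ in low degrees is killed by $e$. So
$\tau_{\geq r}jY$ is independent of $r\ll0$ in the quotient and defines a functor of $Y$.
We have $(\tau_{\geq r}jY)e=Y$. For $X\in\cd^b$, the counit induces a morphism
$\tau_{\geq r}j(Xe)\to X$ whose cone lies in $\cd_{fd,e}(\Pi)$. So this functor is a
quasi-inverse. Since $\cd^b(\md S)$ is idempotent complete, we may identify it with
$\cc_{\Pi,e}$. Then $\Pi$ becomes $M$ and $e\Pi$ becomes $S$.

\emph{The Higgs category.} The vanishing conditions defining $\ch_{\Pi,e}$ now say that
$X$ and $X^\vee=\RHom_S(X,S)$ have no cohomology in positive degrees. As $S$ is
Gorenstein, $X\cong\RHom_S(X^\vee,S)$, and this then has no cohomology in negative
degrees. So the conditions hold exactly when $X$ is a module with $\Ext^i_S(X,S)=0$ for
all $i>0$, that is, when $X\in\CM S$. For such $X$ the finiteness condition was checked
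above. Thus $\ch_{\Pi,e}=\CM S$. The exact structures agree, because the triangles whose
terms are modules are those given by short exact sequences. By \eqref{eq:theta}, the
canonical functor $-\lten_\Pi\Pi'\colon\ch_{\Pi,e}\to\cc_{\Pi'}$ is the composition of
$\CM S\to\sg S$ with $\Theta$. So the induced functor on the stable category is the
equivalence $\Theta$.

\emph{Cluster tilting.} Let $n\geq2$ and $X\in\CM S$, and put $Z=\RHom_S(M,X)$. The local
cohomology complex $\mathrm{R}\Gamma_\m Z=\RHom_S(M,\mathrm{R}\Gamma_\m X)$ is acyclic in
degrees less than $n$, and $\tau_{\geq1}Z$ has $\m$-torsion cohomology. So the triangle
$\Hom_S(M,X)\to Z\to\tau_{\geq1}Z$ gives
\[
H^i_\m(\Hom_S(M,X))\cong H^{i-1}(\tau_{\geq1}Z)\qquad\text{for }i<n .
\]
Away from $\m$, the module $\Hom_S(M,X)$ is locally free. Hence it is Cohen--Macaulay if
and only if $\Ext^i_S(M,X)=0$ for $1\leq i\leq n-2$.

These conditions hold for $X=M$, because $B$ is Cohen--Macaulay. Conversely, suppose that
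they hold for $X$. Write the $B$-module $\Hom_S(M,X)$ as $\Hom_G(L,N)$ for an equivariant
$R$-module $N$. Then $N=\bigoplus_iL_i\ten\Hom_G(L_i,N)$ is Cohen--Macaulay over $S$,
hence over $R$, hence projective over $R$. So $\Hom_S(M,X)$ is projective over $B$, and
$X=\Hom_S(M,X)e$ lies in $\add Be=\add M$.

By the Calabi--Yau property, $\Ext^i_S(X,M)$ is dual to $\Ext^{n-1-i}_S(M,X)$ for
$1\leq i\leq n-2$. So the left orthogonal of $M$ is also $\add M$. Finally, $\add M$ is
functorially finite because all morphism spaces are finitely generated over $S$. Thus $M$
is $(n-1)$-cluster-tilting in $\CM S$, and hence in its stable category $\sg S$.
\end{proof}

\end{document}
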